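\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\blocktest}{\textnormal{\textsc{Block-deg}}}
\newcommand{\permtest}{\textnormal{\textsc{Perm-deg}}}

\title{Low-Degree Testing Over Grids via Random Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amireddy, Srinivasan and Sudan proved that two families of functions on grids
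are locally testable with a number of queries independent of the dimension:
sums of $d$-juntas with values in an abelian group, and degree-$d$ polynomials
on $\cS^n$ for a finite subset $\cS$ of a field. We give a short,
self-contained proof of both results. For grids with sides of size at most $s$,
it improves the query complexities from $s^{O(s^2d)}$ to $s^{O(d)}$ and from
$(sd)^{O(s^3d)}$ to $(sd)^{O(sd)}$, respectively.

The proof splits the variables into random blocks and tracks the expected
distance to sums of functions of $d$ blocks. This quantity does not increase on
average when a variable is fixed to a constant, which permits a direct
induction on the dimension. The passage from sums of juntas to polynomials
rests on one Vandermonde determinant.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the following task. We may query a function
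$f:\cS^n\to\F$, where $\cS$ is a finite subset of a field $\F$. We must accept
if $f$ agrees with a polynomial of degree at most $d$, and otherwise reject with
probability proportional to the distance of $f$ from such polynomials. The
number of queries may depend on $d$ and $|\cS|$, but not on $n$ or $\F$.
Amireddy, Srinivasan and Sudan~\cite{ASS} showed that this is possible. Our aim
is a simpler proof of their theorem.

\paragraph{Low-degree testing:}
When $\cS$ is a whole finite field, one can test $f$ on random affine
subspaces. This approach has a long history
\cite{BLR,RS,AKKLR,KR,BKSSZ}. A general grid need not contain such subspaces.
Bafna, Srinivasan and Sudan~\cite{BSS} handled $|\cS|=2$ by repeatedly
identifying random pairs of variables, and \cite{ASS} extended that method to
every finite $\cS$. The recent test for Boolean slices~\cite{ABSSW} follows a
similar iterative scheme and calls these tests as a subroutine.

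\paragraph{Junta-degree testing:}
Let $\cG$ be an abelian group. A function
$\cS_1\times\dots\times\cS_n\to\cG$ is a \emph{$d$-junta} if it depends on at
most $d$ variables, and is \emph{junta-degree-$d$} if it is a sum of
$d$-juntas. Most of the work in \cite{ASS} goes into testing this property. The
case $d=1$ is direct sum testing. For it, Dinur and Golubev~\cite{DG} and
Bogdanov and Prakriya~\cite{BP} gave tests that do not even depend on the sizes
of the $\cS_i$, and Westover, Yu and Zheng~\cite{WYZ} analyzed further tests.

\subsection{Our results}

We prove the two testing theorems of \cite{ASS} (Theorems~1.1 and~1.3 there),
with the same notion of testability (Definition~\ref{def:test}). Throughout,
$d\ge1$ and $s\ge2$.\footnote{If $d=0$ or $s=1$, both families consist of the
constant functions, and it suffices to compare $f$ at two random points.}

\begin{theorem}\label{thm:junta}
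Let $\cG$ be any abelian group and let $|\cS_i|\le s$ for all $i$. Then
junta-degree-$d$ functions $\cS_1\times\dots\times\cS_n\to\cG$ have a
one-sided, non-adaptive local tester with $s^{O(d)}$ queries.
\end{theorem}

\begin{theorem}\label{thm:deg}
Let $\F$ be any field and let $\cS\subseteq\F$ have size $s$. Then degree-$d$
functions $\cS^n\to\F$ have a one-sided, non-adaptive local tester with
$s^{O(sd)}d^{O(d)}\le(sd)^{O(sd)}$ queries.
\end{theorem}

For Theorem~\ref{thm:junta}, the bound in \cite{ASS} is $s^{O(s^2d)}$ when all
sides have size $s$, and $O_{s,d}(1)$ in general. For Theorem~\ref{thm:deg} it
is $(sd)^{O(s^3d)}$. That paper also shows, by a separate short argument, that
Theorem~\ref{thm:deg} fails for some grids whose sides are different subsets of
$\F$. We do not revisit this lower bound.

\subsection{Technical contributions}

Like \cite{BSS,ASS}, we use the plan of Bhattacharyya, Kopparty, Schoenebeck,
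Sudan and Zuckerman~\cite{BKSSZ}. Functions close to the code are handled
directly, and the rest are handled by gluing approximations found on smaller
domains. In \cite{ASS} the smaller domains have the form $x_j=\pi(x_i)$, and
this choice accounts for much of the proof. One has to control the sizes of the
classes of identified variables, and to glue separately along matchings and
stars. The queries are correlated by spherical noise, which is treated by
Fourier analysis and, for $s=2$, by a theorem of Polyanskiy~\cite{Pol}. An
auxiliary binary code is needed to select well-separated queries, and a further
reduction handles sides of unequal size.

We use the domains $x_i=a_i$ instead, and none of these steps is needed. The
obstacle is that a test of $f$ is not an average of tests of its restrictions,
since the queries disagree with each other in the coordinate $x_i$. We
therefore run the induction on a distance and not on a rejection probability.
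Split the variables into $k=O_{s,d}(1)$ random blocks, and let $\beta(f)$ be
the expected distance from $f$ to sums of functions of $d$ blocks. An
interpolation formula gives a test whose rejection probability is within a
constant factor of $\beta(f)$. Moreover, $\beta$ is an average of Hamming
distances to families closed under restriction. So \emph{every} variable can be
fixed to \emph{some} value without increasing $\beta$. If $\beta(f)$ is small,
induction now supplies approximations to $f$ on many sets $x_i=a_i$, and we
glue them by taking the union of their monomials.

Several ingredients have earlier sources. Random partitions of the variables
are standard in junta testing~\cite{FKRSS}. Our test is a degree-$d$ version of
the Shapka test of \cite{DG}, applied to blocks, and we compare it to $\beta$
by their argument. The closest earlier analysis is that of \cite{WYZ}, for
$d=1$ and $\cG=\F_2$. It also fixes one variable at a time and uses small-set
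expansion for independent noise. It meets the obstacle above by passing to a
test on four functions, following \cite{DDGKS}, and its gluing step invokes the
theorem of \cite{DG}. The new element here is the induction on $\beta$, which
works for all $d$ and $\cG$ and needs no earlier testing theorem.

For Theorem~\ref{thm:deg} we keep the two-stage design of \cite{ASS}: test the
junta-degree, then substitute balanced inputs at random. We also keep their
observation that the outcome has low junta-degree as a function of the
substitution, and their choice of a good substitution. Their graded basis,
induction over groups of variables and dimension count are replaced by one
explicit linear functional.

\paragraph{Organization:}
Section~\ref{sec:prelim} fixes notation and proves two basic facts.
Sections~\ref{sec:junta} and~\ref{sec:deg} prove Theorems~\ref{thm:junta}
and~\ref{thm:deg}. Section~\ref{sec:sse} proves the standard small-set
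expansion bound that we use, so that no outside result is assumed.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. A \emph{grid} is a product
$X=\cS_1\times\dots\times\cS_n$ with $1\le|\cS_i|\le s$. Fixing some variables
of a grid gives a grid in the remaining variables. Random choices are uniform
and independent unless stated otherwise.

\subsection{Local testability}

Let $\delta(f,g)=\Pr_x[f(x)\ne g(x)]$, and let
$\delta(f,\cF)=\min_{g\in\cF}\delta(f,g)$ for a family $\cF$. We write
$\delta_d(f)$ for the distance to the junta-degree-$d$ functions. A function
$\cS^n\to\F$ is \emph{degree-$d$} if it is computed by a polynomial of total
degree at most $d$, and $\delta'_d(f)$ is the distance to these functions.

\begin{definition}[{\bf Local tester}]\label{def:test}
A \emph{one-sided local tester} for $\cF$ is a randomized oracle algorithm that
always accepts members of $\cF$ and rejects every $f$ with probability at least
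$\delta(f,\cF)/2$. It is \emph{non-adaptive} if it chooses all its queries
before seeing any answer.
\end{definition}

It suffices to achieve rejection probability $\kappa\delta$ for some
$\kappa>0$, where $\delta=\delta(f,\cF)$. Indeed, one of
$\lceil1/\kappa\rceil$ independent runs then rejects with probability at least
$1-e^{-\delta}\ge\delta/2$.

\subsection{Junta-polynomials}

The next two facts also appear in \cite{ASS}. Fix a \emph{base point} $a\in X$.
For $b\in X$, let $\#b$ be the number of indices $i$ with $b_i\ne a_i$, and
define the \emph{monomial}
\[
\psi_b(x)=\prod_{i:\,b_i\ne a_i}\mathbf 1[x_i=b_i]\in\{0,1\}.
\]

\begin{claim}\label{clm:basis}
Every $P:X\to\cG$ has a unique expansion $P=\sum_{b\in X}p_b\psi_b$ with
$p_b\in\cG$. It is junta-degree-$d$ if and only if $p_b=0$ whenever $\#b>d$.
\end{claim}

\begin{proof}
In one variable the only solution is $p_a=P(a)$ and $p_b=P(b)-P(a)$ for
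$b\ne a$. Applying this to each variable in turn gives existence and
uniqueness. A term with $\#b\le d$ is a $d$-junta. Conversely, a $d$-junta can
be expanded in its own variables, which produces only terms with $\#b\le d$.
\end{proof}

\begin{claim}\label{clm:dist}
If $P:X\to\cG$ is junta-degree-$d$ and not identically zero, then
$\Pr_x[P(x)\ne0]\ge s^{-d}$.
\end{claim}

\begin{proof}
Choose $b$ with $p_b\ne0$ and $\#b$ largest, and let $I=\{i:b_i\ne a_i\}$, so
that $|I|\le d$. Fix the variables outside $I$ arbitrarily. By maximality, no
other monomial of $P$ turns into $\psi_b$. So the restricted function has a
non-zero coefficient, and is non-zero at one or more of its at most $s^d$
inputs.
\end{proof}

\section{Low-junta-degree testing}\label{sec:junta}

We use the parameters
\[
m=100s^2d,\qquad k=\frac{m^2}{d},\qquad N=\sum_{t=0}^d\binom kt,\qquad
\eta=(2N)^{-6},\qquad \tau=\frac{\eta}{8mN},
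\]
none of which depends on $n$. Since $k/d=10^4s^4$ and
$(k/d)^d\le N\le(ek/d)^d$, both $N$ and $1/\tau$ are $s^{O(d)}$. Also
$\ln(2/\eta)\le(67+24\ln s)d\le100sd=m/s$. Hence
\begin{equation}\label{eq:param}
N\ge e^d,\qquad \eta\le s^{-d},\qquad (1-1/s)^m\le\eta/2.
\end{equation}

A map $c:[n]\to[k]$ splits the variables into $k$ \emph{blocks} $c^{-1}(j)$,
some possibly empty. Let $\cJ_c$ be the family of sums of functions
$X\to\cG$ that each depend on at most $d$ blocks. It contains every
junta-degree-$d$ function. The \emph{block distance} of $f$ is
\[
\beta(f)=\E_{c}\big[\delta(f,\cJ_c)\big].
\]

\paragraph{The junta-degree test (\blocktest):}
The test checks that $f$ agrees with a degree-$d$ interpolation in the blocks.

\begin{mdframed}
\noindent{\bf Test $\blocktest(f)$, for $f:X\to\cG$}
\begin{enumerate}
\item Pick $c:[n]\to[k]$ and $x,y\in X$ at random.
\item For $T\subseteq[k]$, let $z_T\in X$ have $i$-th coordinate $x_i$ if
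$c(i)\in T$, and $y_i$ otherwise.
\item Accept if and only if
\begin{equation}\label{eq:test}
f(x)=\sum_{\substack{U\subseteq[k]\\|U|\le d}}\ \sum_{T\subseteq U}
(-1)^{|U\setminus T|}f(z_T).
\end{equation}
\end{enumerate}
\end{mdframed}

The test is non-adaptive. It queries $x$ and the $N$ points $z_T$ with
$|T|\le d$. Let $R(f)$ be its rejection probability. The analysis consists of
three lemmas, proved in the subsections below.

\begin{lemma}[{\bf Block-distance lemma}]\label{lem:block}
For every $f:X\to\cG$:
\begin{enumerate}
\item $\beta(f)\le R(f)\le(N+1)\beta(f)$.
\item For each $i\in[n]$ there is $a_i\in\cS_i$ with
$\beta(f|_{x_i=a_i})\le\beta(f)$.
\item If $n\le m$, then $\delta_d(f)\le N\beta(f)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\bf Small-distance lemma}]\label{lem:small}
If $\delta_d(f)\le\eta$, then $\delta_d(f)\le4N\beta(f)$.
\end{lemma}

\begin{lemma}[{\bf Gluing lemma}]\label{lem:glue}
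Let $n>m$. If for each $i\in[m]$ there is $a_i\in\cS_i$ with
$\delta_d(f|_{x_i=a_i})\le\eta/(2m)$, then $\delta_d(f)\le\eta$.
\end{lemma}

Together they give the following theorem. Repeating the test
$\lceil1/\tau\rceil$ times then proves Theorem~\ref{thm:junta}.

\begin{theorem}\label{thm:block}
$\blocktest$ always accepts junta-degree-$d$ functions, and
$R(f)\ge\tau\,\delta_d(f)$ for every $f$.
\end{theorem}

\begin{proof}
If $f$ is junta-degree-$d$, then $\beta(f)=0$, and so $R(f)=0$ by
Lemma~\ref{lem:block}(1). For soundness we show, by induction on $n$ and for
all grids at once, that
\begin{equation}\label{eq:ind}
\beta(f)\le\tau\quad\Longrightarrow\quad\delta_d(f)\le4N\beta(f).
\end{equation}
For $n\le m$ this follows from Lemma~\ref{lem:block}(3). Let $n>m$ and
$\beta(f)\le\tau$. For each $i\in[m]$, Lemma~\ref{lem:block}(2) gives $a_i$
with $\beta(f|_{x_i=a_i})\le\tau$. By induction,
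$\delta_d(f|_{x_i=a_i})\le4N\tau=\eta/(2m)$. The gluing lemma gives
$\delta_d(f)\le\eta$, and the small-distance lemma improves this to
$\delta_d(f)\le4N\beta(f)$. This proves \eqref{eq:ind}.

Consequently $\beta(f)\ge\tau\,\delta_d(f)$ for every $f$. If $\beta(f)>\tau$
this holds because $\delta_d(f)\le1$, and otherwise it follows from
\eqref{eq:ind} and $4N\tau\le1$. Finally, $R(f)\ge\beta(f)$.
\end{proof}

\subsection{Block-distance lemma}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
(1) Fix $c$ and $y$. As a function of $x$, the right side of \eqref{eq:test}
lies in $\cJ_c$, because $f(z_T)$ depends only on the blocks in $T$. So the
test rejects with probability at least $\delta(f,\cJ_c)$ over $x$. Averaging
gives $R(f)\ge\beta(f)$.

For the upper bound we first check that every $g\in\cJ_c$ satisfies
\eqref{eq:test} for all $x,y$. By additivity, we may assume that $g$ depends
only on the blocks in some $D\subseteq[k]$ with $|D|\le d$. Inclusion-exclusion
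gives
\[
g(x)=g(z_{[k]})=\sum_{U\subseteq[k]}\ \sum_{T\subseteq U}
(-1)^{|U\setminus T|}g(z_T).
\]
If $|U|>d$, choose $j\in U\setminus D$. The terms for $T$ and
$T\mathbin{\triangle}\{j\}$ cancel, so the inner sum vanishes. What remains is
\eqref{eq:test}.

Now fix $c$, and let $g\in\cJ_c$ be closest to $f$. The test can reject $f$
only if it queries a point where $f\ne g$. Each of the $N+1$ queries is uniform
in $X$, so this has probability at most $(N+1)\delta(f,\cJ_c)$. Average over
$c$.

(2) Fix $c$, let $g\in\cJ_c$ be closest to $f$, and let $c'$ be the restriction
of $c$ to $[n]\setminus\{i\}$. For each $u\in\cS_i$ we have
$g|_{x_i=u}\in\cJ_{c'}$. Therefore
\[
\E_u\big[\delta(f|_{x_i=u},\cJ_{c'})\big]
\le\E_u\big[\delta(f|_{x_i=u},g|_{x_i=u})\big]=\delta(f,\cJ_c).
\]
If $c$ is uniform then so is $c'$. Hence
$\E_u[\beta(f|_{x_i=u})]\le\beta(f)$, and some $u$ is at most the average.

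(3) If $c$ is injective, then $\cJ_c$ is exactly the junta-degree-$d$ family.
Since $1-t\ge e^{-2t}$ for $0\le t\le1/2$, a random $c$ is injective with
probability
\[
\prod_{i=0}^{n-1}(1-i/k)\ge e^{-m^2/k}=e^{-d}\ge1/N.
\]
Thus $\beta(f)\ge\delta_d(f)/N$.
\end{proof}

\subsection{Small-distance lemma}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $P$ be a closest junta-degree-$d$ function to $f$. The set $E$ where they
differ has density $\delta=\delta_d(f)$. As $P$ always satisfies
\eqref{eq:test}, the test rejects $f$ whenever $x\in E$ and $z_T\notin E$ for
all $T$ with $|T|\le d$.

Fix such a $T$. Since $c$ is random, each coordinate of $z_T$ is independently
copied from $x$ with probability $|T|/k\le1/s$, and is otherwise resampled.
Small-set expansion (Lemma~\ref{lem:sse}) gives
$\Pr[x\in E,\ z_T\in E]\le\delta^{7/6}$. By a union bound and
$\delta\le(2N)^{-6}$,
\[
R(f)\ge\delta-N\delta^{7/6}\ge\delta/2.
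\]
So $\delta\le2(N+1)\beta(f)\le4N\beta(f)$ by Lemma~\ref{lem:block}(1).
\end{proof}

\subsection{Gluing lemma}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Put $\varepsilon=\eta/(2m)$. For $i\in[m]$, let $H_i=\{x\in X:x_i=a_i\}$, and
let $P_i:H_i\to\cG$ be junta-degree-$d$ and $\varepsilon$-close to $f$ on
$H_i$. For $i\ne j$, the grid $H_i\cap H_j$ has density at least $1/s$ in both
$H_i$ and $H_j$. So $P_i$ and $P_j$ differ on at most a
$2s\varepsilon<\eta\le s^{-d}$ fraction of it. By Claim~\ref{clm:dist}, they
agree on all of $H_i\cap H_j$.

Extend $(a_1,\dots,a_m)$ to a base point $a\in X$. Restricting an expansion to
$H_i$ deletes the monomials $\psi_b$ with $b\notin H_i$, and the others are
exactly the monomials of the grid $H_i$. Write
$P_i=\sum_{b\in H_i}p_{i,b}\psi_b$. Uniqueness of expansions on $H_i\cap H_j$
shows that $p_{i,b}=p_{j,b}$ for all $b\in H_i\cap H_j$. We may therefore
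define $P=\sum_b p_b\psi_b$ by setting $p_b=p_{i,b}$ if $b\in H_i$, and $p_b=0$
if $b$ lies in no $H_i$. By Claim~\ref{clm:basis}, $P$ is junta-degree-$d$, and
it equals $P_i$ on each $H_i$. Using \eqref{eq:param},
\[
\delta(f,P)\le\Pr_x[x\notin H_1\cup\dots\cup H_m]+m\varepsilon
\le(1-1/s)^m+\eta/2\le\eta.\qedhere
\]
\end{proof}

\section{Low-degree testing}\label{sec:deg}

Let $\cS\subseteq\F$ have size $s$. Let $\Pi\subseteq\cS^s$ be the set of the
$s!$ orderings of $\cS$. We view $V\in\Pi^{d+1}$ as a $(d+1)\times s$ matrix,
each row of which lists $\cS$. There are $q=(s!)^{d+1}$ such matrices, and each
has $K=s(d+1)$ entries.

\paragraph{The degree test:}
Run $\blocktest(f)$, with $\cG$ the additive group of $\F$, and also run the
following test. Accept if both accept.

\begin{mdframed}
\noindent{\bf Test $\permtest(f)$, for $f:\cS^n\to\F$}
\begin{enumerate}
\item Pick $\mu:[n]\to[d+1]\times[s]$ at random.
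\item Query $f_\mu(V):=f(V_{\mu(1)},\dots,V_{\mu(n)})$ for every
$V\in\Pi^{d+1}$.
\item Accept if and only if $f_\mu$ agrees on $\Pi^{d+1}$ with a polynomial of
degree at most $d$ in the entries of $V$.
\end{enumerate}
\end{mdframed}

Every element of $\cS$ occurs equally often in $V$, so each of the $q$ queries
is uniform in $\cS^n$. We only need this test to be sound on functions that are
exactly junta-degree-$d$.

\begin{lemma}\label{lem:perm}
If $g:\cS^n\to\F$ is junta-degree-$d$ but not degree-$d$, then $\permtest$
rejects $g$ with probability at least $K^{-d}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
A degree-$d$ function is junta-degree-$d$, and substituting variables for
variables does not raise the degree. So degree-$d$ functions are always
accepted.

Suppose the degree test rejects $f$ with probability $r$, and let $g$ be a
closest junta-degree-$d$ function to $f$. Theorem~\ref{thm:block} gives
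$\delta(f,g)\le r/\tau$. If $g$ is degree-$d$, then $\delta'_d(f)\le r/\tau$.
Otherwise we apply Lemma~\ref{lem:perm}. The functions $f$ and $g$ agree on all
the queries of $\permtest$ except with probability at most $q\,\delta(f,g)$, so
\[
K^{-d}\le r+q\,\delta(f,g)\le2qr/\tau.
\]
In both cases $r\ge\tau\,\delta'_d(f)/(2qK^d)$. Repetition gives a non-adaptive
tester that makes $(N+1+q)\lceil2qK^d/\tau\rceil=s^{O(sd)}d^{O(d)}$ queries.
\end{proof}

\subsection{Soundness of \permtest}

We need weights on $\Pi$ that detect a power of the first coordinate.

\begin{claim}\label{clm:vdm}
For each $0\le a\le s-1$ there is $w_a:\Pi\to\F$ such that
$\sum_{v\in\Pi}w_a(v)\,v_1^a\ne0$, while $\sum_{v\in\Pi}w_a(v)\,Q(v)=0$ for
every monomial $Q$ in $v_1,\dots,v_s$ of degree less than $a$.
\end{claim}

\begin{proof}
Write $\cS=\{u_1,\dots,u_s\}$, and let $\sgn(v)$ be the sign of $v$ as a
rearrangement of $(u_1,\dots,u_s)$. For non-negative integers $e_1,\dots,e_s$,
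\[
\sum_{v\in\Pi}\sgn(v)\,v_1^{e_1}\cdots v_s^{e_s}
=\det\big(u_j^{e_i}\big)_{i,j\in[s]}.
\]
If $e_1+\dots+e_s<\binom s2$, then two exponents coincide and the determinant
is zero. If $(e_1,\dots,e_s)=(s-1,s-2,\dots,0)$, it is a non-zero Vandermonde
determinant. So we can take
\[
w_a(v)=\sgn(v)\,v_1^{s-1-a}\prod_{i=2}^s v_i^{s-i},
\]
in which the monomial has degree $\binom s2-a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perm}]
Interpolating each junta of $g$ gives a polynomial $P$ computing $g$ in which
every monomial involves at most $d$ variables, each with exponent at most
$s-1$. Since $g$ is not degree-$d$, we have $\deg P>d$. After renaming
variables, let $x_1^{a_1}\cdots x_\ell^{a_\ell}$, with $\ell\le d$, be a
monomial of $P$ of largest degree. Put $a_j=0$ for $\ell<j\le d+1$. Writing
$V_j$ for the $j$-th row of $V$, define for $h:\Pi^{d+1}\to\F$
\[
\Lambda(h)=\sum_{V\in\Pi^{d+1}}h(V)\prod_{j=1}^{d+1}w_{a_j}(V_j).
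\]
On a monomial in the entries of $V$, this sum factors over the rows. By
Claim~\ref{clm:vdm}, it vanishes if the monomial has degree less than $a_j$ in
some row $j$. As $\sum_ja_j>d$, this covers all monomials of degree at most
$d$. Hence $\permtest$ rejects $g$ whenever $\Phi(\mu):=\Lambda(g_\mu)$ is
non-zero.

Regard $\mu$ as a point of the grid $([d+1]\times[s])^n$, whose sides have size
$K$. The function $\Phi$ is linear in $g$, and a junta of $g$ on the variables
in $I$ contributes a function of $(\mu(i))_{i\in I}$ alone. So $\Phi$ is
junta-degree-$d$. By Claim~\ref{clm:dist}, with $K$ in place of $s$, it remains
to find one $\mu$ with $\Phi(\mu)\ne0$.

Take $\mu(i)=(i,1)$ for $i\le\ell$, and $\mu(i)=(\ell+1,1)$ for $i>\ell$. A
monomial $x_1^{b_1}\cdots x_n^{b_n}$ of $P$ becomes
\[
V_{1,1}^{b_1}\cdots V_{\ell,1}^{b_\ell}\,V_{\ell+1,1}^{b_{\ell+1}+\dots+b_n}.
\]
Here $\Lambda$ vanishes unless $b_j\ge a_j$ for all $j\le\ell$. By maximality
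of the degree, only the chosen monomial meets this condition. On that monomial
$\Lambda$ equals $\prod_{j=1}^{d+1}\sum_{v\in\Pi}w_{a_j}(v)v_1^{a_j}\ne0$. Thus
$\Phi(\mu)\ne0$.
\end{proof}

\section{Small-set expansion for independent noise}\label{sec:sse}

The bound used in Lemma~\ref{lem:small} is a weak form of the hypercontractive
inequality, which goes back to Bonami~\cite{Bon}. The proof is the usual
two-function induction (see \cite[Chapters 9 and 10]{OD}), with exponents
chosen to make the one-variable step short.

\begin{lemma}\label{lem:sse}
Let $X$ be a grid and $0\le p\le1/s$. Let $x\in X$ be uniform. Independently
for each $i$, let $z_i=x_i$ with probability $p$, and otherwise let $z_i$ be
uniform in $\cS_i$. Then for all $A,B\subseteq X$,
\[
\Pr[x\in A,\ z\in B]\le\Pr[x\in A]^{2/3}\,\Pr[x\in B]^{1/2}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $u\in\cS_n$ let
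\[
\varphi(u)=\Pr[x\in A\mid x_n=u]^{2/3},\qquad
\gamma(u)=\Pr[x\in B\mid x_n=u]^{1/2}.
\]
Write $\gamma=\bar\gamma+h$, where $\bar\gamma=\E[\gamma]$ and $\E[h]=0$.
Norms below are taken under the uniform distribution on $\cS_n$. Conditioning
on $(x_n,z_n)$ and applying the induction hypothesis, followed by H\"older's
inequality, gives
\[
\Pr[x\in A,\ z\in B]\le\E[\varphi(x_n)\gamma(z_n)]
=\E[\varphi\cdot(\bar\gamma+ph)]
\le\|\varphi\|_{3/2}\,\|\bar\gamma+ph\|_3.
\]
Since $\gamma\ge0$, we have $\bar\gamma+ph\ge0$ and
$h\le\gamma\le s\bar\gamma$. In particular $h^3\le s\bar\gamma h^2$. Also
$3p^2+sp^3\le4/s^2\le1$. Therefore
\[
\|\bar\gamma+ph\|_3^3
=\bar\gamma^3+3p^2\bar\gamma\E[h^2]+p^3\E[h^3]
\le\bar\gamma^3+\bar\gamma\E[h^2]
=\bar\gamma\,\|\gamma\|_2^2\le\|\gamma\|_2^3.
\]
The lemma follows, as $\|\varphi\|_{3/2}=\Pr[x\in A]^{2/3}$ and
$\|\gamma\|_2=\Pr[x\in B]^{1/2}$.
\end{proof}

\end{document}
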